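\documentclass[10pt]{amsart}
\usepackage[totalwidth=440pt, totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\UR}{\mathrm{UR}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\pol}{\mathrm{pol}}
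\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[Unipotent radicals in arbitrary weight]{Unipotent radicals of motivic Galois groups in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{1-motives, mixed motives, motivic Galois group, Mumford--Tate group, unipotent radical, elliptic polylogarithm}

\begin{abstract}
Bertolin and Philippon expressed the dimension of the unipotent radical of the motivic Galois group of a complex 1-motive through endomorphisms and relations between points. We extend their formula to mixed motives with any number of weights, and to 1-motives in any characteristic. We determine exactly which dimensions occur for mixed Hodge structures with given graded pieces, for mixed Tate motives, and for 1-motives with given abelian part. For elliptic polylogarithms at non-torsion points, we show that endomorphisms and relations between the points give the dimension in every sufficiently large weight.
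\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field and let $M=[\ZZ^n\to G]$ be a 1-motive over $K$, where $G$ is an extension of an abelian variety $A$ by $\GG_m^s$. It is given by points
\[P_1,\dots,P_n\in A(K),\qquad Q_1,\dots,Q_s\in A^*(K),\]
and by points $R_{i,j}$ of the Poincar\'e biextension above the $(P_i,Q_j)$. Let $B$ be the smallest abelian subvariety of $A^n\times A^{*s}$ containing a non-zero multiple of $(P_1,\dots,Q_s)$. For $K\subseteq\CC$, Bertolin and Philippon \cite[Theorems 4.2 and 4.7]{BP}, building on \cite{B03}, compute the dimension of the unipotent radical of the motivic Galois group of $M$:
\begin{equation}\label{eq:BP}
\dim\UR(M)=2\dim B+\dim Z'(1)+\dim (Z/Z')(1).
\end{equation}
The torus $Z'(1)\subseteq\GG_m^{ns}$ is generated by a Lie bracket on $B$. The last term is the multiplicative rank of the coordinates of a point which the $R_{i,j}$ define modulo $Z'(1)$.

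Our aim is to extend \eqref{eq:BP} beyond 1-motives and beyond characteristic zero, and to find the values it takes. For a mixed motive $M$, let $\fu_k$ be the graded piece of weight $-k$ of the Lie algebra of $\UR(M)$. It is a pure submotive of $\fn_k=\bigoplus_w\uHom(\Gr_wM,\Gr_{w-k}M)$ and it contains
\[\fd_k=\sum_{0<j<k}[\fu_j,\fu_{k-j}].\]

\begin{itemize}
\item By induction on $k$ we construct a canonical class $\epsilon_k\in\Ext^1(\one,\fn_k/\fd_k)$ which determines $\fu_k$. For a simple motive $S$, let $r_S(\epsilon_k)$ be the rank over $\End(S)$ of the components of $\epsilon_k$ in $\Ext^1(\one,S)$. Theorem \ref{teo:formula} states that
\begin{equation}\label{eq:main}
\dim\UR(M)=\sum_{k\ge1}\Big(\dim\fd_k+\sum_S r_S(\epsilon_k)\dim S\Big).
\end{equation}
A version without weights holds for every object of a neutral tannakian category of characteristic zero (Theorem \ref{teo:construction}). For a mixed Hodge structure, Theorem \ref{teo:periods} reads the classes $\epsilon_k$, and the matrices of the Mumford--Tate group, on a periods matrix.

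\item For a 1-motive, the terms of \eqref{eq:main} given by $\epsilon_1$, $\fd_2$ and $\epsilon_2$ are the three terms of \eqref{eq:BP}. We prove this also for the $\ell$-adic realizations over a field of any characteristic (Theorem \ref{teo:1motives}).

\item Theorem \ref{teo:range} describes all the possibilities for the $\fu_k$, up to isomorphism, when $M$ runs over the mixed Hodge structures with given $\Gr M$. Corollary \ref{cor:posets} does the same for mixed Tate motives. For 1-motives over a field which is not algebraic over a finite field, with $A,n,s$ and the isogeny class of $B$ given, $\dim\UR(M)$ takes exactly the values
\[2\dim B+z,\qquad ns-r\max(n,s)\le z\le ns,\]
where $r\le\min(n,s)$ is the largest integer such that $B$ is an isogeny factor of $A^{n+s-r}$ (Theorem \ref{teo:range1}). This is the optimal form of \cite[Corollary 4.6]{BP}, which concerns $B=A^n\times A^{*s}$.

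\item For the elliptic polylogarithms at finitely many non-torsion points of a complex elliptic curve, the Mumford--Tate group satisfies
\[\dim\fu_k=(k-1)\rho\qquad\text{for all }k\ge k_0,\]
where $\rho$ is the rank of an explicit family of divisors (Theorem \ref{teo:polylog}). Both $\rho$ and $k_0$ depend only on the curve and on the relations between the points.
\end{itemize}

The closest earlier results are the following. Jossen \cite{J} treats the Hodge and $\ell$-adic realizations of 1-motives in characteristic zero, and Bertolin \cite{B26} returns to the semi-elliptic case. In the appendix of \cite{J}, Deligne characterizes the Lie algebra of $\UR(M)$, for any number of weights, as the smallest subobject of the mixed object $W_{-1}\uEnd(M)$ from which a certain extension class comes; see also \cite{EM}. In \eqref{eq:main} only extensions by pure objects occur, so that the answer is a sum of ranks, as in \eqref{eq:BP}.

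Objects with three graded pieces were studied by Bertrand \cite{Br01} and Hardouin \cite{H} for differential equations, and by Eskandari \cite{E} in general. Eskandari determines $\fu_1$ and $\fd_2$, and describes $\fu_2/\fd_2$ through the extensions which belong to the category generated by $M$. A sequel, reported in the introduction of \cite{E}, finds the first graded piece for any number of steps. Corollary \ref{cor:deficient} confirms two expectations stated in that introduction.

Several of our tools are classical. The reduction of a nilpotent group to its abelianization is used in differential Galois theory by Kovacic \cite{Ko}. A step by step reduction appears for polylogarithms in \cite{BD} and for differential systems in \cite{DW}. The use of Cartier duality in Section \ref{sec:1motives} goes back to the deficient points of \cite{JR}, and the use of leading terms in Section \ref{sec:range} is modelled on \cite{Me}.

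We do not study the reductive quotient, and we do not use the periods conjecture. For a general motive, we do not claim that the classes $\epsilon_k$ come from algebraic cycles, nor that all the possibilities of Theorem \ref{teo:range} occur.

\section{Notations}

\subsection{Tannakian categories}
Let $\cT$ be a tannakian category over a field $E$ of characteristic zero, with a fixed fibre functor over $E$. We regard its objects as representations. For an object $M$, denote by $\langle M\rangle$ the tannakian subcategory it generates, by $\cG(M)\subseteq\mathrm{Gl}(M)$ the group of $\langle M\rangle$, by $\UR(M)$ the unipotent radical of $\cG(M)$, and by $\fu=\fu(M)\subseteq\uEnd(M)$ its Lie algebra.

Fix a finite increasing filtration $W$ of $M$ such that $\Gr M$ is semi-simple, for instance the socle filtration. Since $\cG(\Gr M)$ is reductive, $\UR(M)$ is the kernel of $\Gr:\cG(M)\to\cG(\Gr M)$. Hence
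\[\fu\subseteq\fn:=W_{-1}\uEnd(M).\]

We say that $\cT$ \emph{has weights} if all its objects carry such a filtration, which is functorial and compatible with tensor products and duals, and for which $\Gr$ is exact. Examples are Nori motives over a subfield of $\CC$ \cite[Chapter 10]{HM}, graded-polarizable mixed Hodge structures over $\QQ$, and mixed Tate motives over a number field \cite{DG}. In this case we always use the weight filtration, and we put
\[\fn_k=\Gr_{-k}\fn,\qquad \fu_k=\Gr_{-k}\fu,\qquad \fd_k=\sum_{0<j<k}[\fu_j,\fu_{k-j}].\]
For $M'$ in $\langle M\rangle$, the graded Lie algebra $\Gr\fu(M)$ acts on $\Gr M'$, functorially and compatibly with tensor products. Its image is $\Gr\fu(M')$, because $\UR(M)$ maps onto $\UR(M')$ and $\Gr$ is exact.

\subsection{The support of an extension}
Let $\fa$ be semi-simple and $e\in\Ext^1(\one,\fa)$. The \emph{support} $\Supp e$ is the smallest subobject $\fa'$ such that $e$ vanishes in $\Ext^1(\one,\fa/\fa')$. It exists because $\fa/(\fa'\cap\fa'')$ is a direct factor of $\fa/\fa'\oplus\fa/\fa''$. For $S$ simple, let $r_S(e)$ be the dimension over $\End(S)$ of the image of
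\[\Hom(\fa,S)\longrightarrow\Ext^1(\one,S),\qquad f\longmapsto f_*e.\]
The kernel of this map is $\Hom(\fa/\Supp e,S)$, and therefore
\begin{equation}\label{eq:support}
\Supp e\simeq\bigoplus_S S^{\,r_S(e)}.
\end{equation}

Assume that $\fa$ belongs to $\langle M\rangle$. The extensions of $\one$ by $\fa$ which belong to $\langle M\rangle$ form the group $\mathrm H^1(\cG(M),\fa)$. Since $\UR(M)$ acts trivially on $\fa$ and $\cG(M)/\UR(M)$ is reductive, the restriction of cocycles to $\UR(M)$ gives an injection
\begin{equation}\label{eq:res}
\mathrm H^1(\cG(M),\fa)\hookrightarrow\Hom_\cT(\fu,\fa).
\end{equation}

\section{Construction of the unipotent radical step by step}\label{sec:construction}

\subsection{The torsor of splittings}
As in \cite[\S 5]{D89}, an affine scheme in $\cT$ is an affine $E$-scheme with an action of the group of $\cT$. A torsor in $\cT$ under an object $\fa$ is the same thing as an extension of $\one$ by $\fa$.

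Let $\cS$ be the scheme of the filtered linear maps $s:\Gr M\to M$ which induce the identity on $\Gr M$. It is a scheme in $\cT$, on which $g\in\cG(M)$ acts by $s\mapsto g\,s\,\Gr(g)^{-1}$. It is also a left torsor under $\exp\fn$.

Let $\fh$ be a Lie subobject of $\fn$ and put $H=\exp\fh$. A \emph{reduction} of $\cS$ to $\fh$ is a subscheme $\cS'\subseteq\cS$ in $\cT$ which is a torsor under $H$. The quotient $[H,H]\backslash\cS'$ is then a torsor under $\fh^\ab=\fh/[\fh,\fh]$. Denote its class by
\[e(\fh)\in\Ext^1(\one,\fh^\ab).\]

\begin{lemma}\label{lem:reduction}
Assume that $\cS$ has a reduction to $\fh$. Then $\fu\subseteq\fh$, the object $\fh^\ab$ is semi-simple, and \eqref{eq:res} sends $e(\fh)$ to the natural map $\fu\to\fh^\ab$. In particular $e(\fh)$ does not depend on the reduction, and the support of its image in any quotient of $\fh^\ab$ is the image of $\fu$.
\end{lemma}

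\begin{proof}
As $H$ is unipotent, $\cS'$ has an $E$-point $s$. The stability of $\cS'=Hs$ means that
\[c_s(g)=g\,s\,\Gr(g)^{-1}s^{-1}\]
belongs to $H$ for all $g\in\cG(M)$. The class $e(\fh)$ is that of the cocycle $\log c_s$ modulo $[\fh,\fh]$. For $g\in\UR(M)$ we have $c_s(g)=g$. Hence $\UR(M)\subseteq H$. It follows that $\UR(M)$ acts trivially on $\fh^\ab$, which is therefore semi-simple. The same equality computes the restriction of the cocycle. The last assertions follow from the injectivity of \eqref{eq:res}, applied to the quotients of $\fh^\ab$.
\end{proof}

\subsection{The successive reductions}
Put $\fh^0=\fn$ and $\cS^0=\cS$. Suppose given a Lie subobject $\fh^{k-1}$ containing $W_{-k}\fn$, with a reduction $\cS^{k-1}$. Set
\[\fa^k=\fh^{k-1}\big/\big([\fh^{k-1},\fh^{k-1}]+W_{-k-1}\fn\big),\]
and let $e_k\in\Ext^1(\one,\fa^k)$ be the image of $e(\fh^{k-1})$. Define $\fh^k\subseteq\fh^{k-1}$ as the inverse image of $\Supp e_k$. It is an ideal of $\fh^{k-1}$ containing $W_{-k-1}\fn$. The torsor $\exp(\fh^k)\backslash\cS^{k-1}$ under $\fa^k/\Supp e_k$ is trivial, by definition of the support. We choose a trivialization, that is a fixed point, and we let $\cS^k$ be the fibre above it. This is a reduction to $\fh^k$.

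Each step requires only the support of an extension by a semi-simple object, and a splitting of a trivial extension. No knowledge of $\UR(M)$ is used.

\begin{theorem}\label{teo:construction}
For any object $M$ of $\cT$ and any $k\ge0$, we have $\fh^k=\fu+W_{-k-1}\fn$. Thus the $\fh^k$ and the $e_k$ do not depend on the trivializations, and $\fh^k=\fu$ as soon as $W_{-k-1}\fn=0$.
\end{theorem}

\begin{proof}
This is clear for $k=0$. If $\fh^{k-1}=\fu+W_{-k}\fn$, then $[\fh^{k-1},\fh^{k-1}]\subseteq\fu+W_{-k-1}\fn$. By Lemma \ref{lem:reduction},
\[\fh^k=\fu+[\fh^{k-1},\fh^{k-1}]+W_{-k-1}\fn=\fu+W_{-k-1}\fn.\qedhere\]
\end{proof}

Assume now that $\cT$ has weights. By Theorem \ref{teo:construction},
\[\Gr\fh^{k-1}=\bigoplus_{j<k}\fu_j\oplus\bigoplus_{j\ge k}\fn_j .\]
Since $\Gr$ is an exact tensor functor, we get $\Gr_{-k}\fa^k=\fn_k/\fd_k$. The semi-simple object $\fa^k$ is the direct sum of its graded pieces. We define
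\[\epsilon_k\in\Ext^1(\one,\fn_k/\fd_k)\]
as the component of weight $-k$ of $e_k$. For instance $\fd_1=0$, and $\epsilon_1$ is the family of the extension classes of the objects $W_wM/W_{w-2}M$.

\begin{theorem}\label{teo:formula}
Assume that $\cT$ has weights. For every $k\ge1$, $\fu_k$ is the inverse image in $\fn_k$ of the support of $\epsilon_k$. In particular
\[\dim\fu_k=\dim\fd_k+\sum_S r_S(\epsilon_k)\dim S,\]
and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduction}, $\Supp\epsilon_k$ is the image of $\fu\to\fa^k\to\fn_k/\fd_k$. Applying $\Gr_{-k}$, we see that this image is $\fu_k/\fd_k$. We conclude by \eqref{eq:support}.
\end{proof}

\subsection{Deficient objects}
We no longer assume that $\cT$ has weights. Let $a<b$ be the extreme indices of the filtration of $M$, and let $\fc=\uHom(\Gr_bM,\Gr_aM)$. This is a semi-simple central subobject of $\fn$.

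\begin{corollary}\label{cor:deficient}
There is an object $M'$, with the same underlying filtered vector space as $M$, such that $W_{b-1}M'=W_{b-1}M$ and $M'/W_aM'=M/W_aM$ in $\cT$, and
\[\fu(M')\cap\fc\subseteq[\fu(M'),\fu(M')].\]
\end{corollary}

\begin{proof}
Let $\fz$ be a supplement of $\fc\cap[\fu,\fu]$ in $\fc\cap\fu$. It embeds in the semi-simple object $\fu^\ab$. So there is a morphism $p:\fu\to\fz$ which is the identity on $\fz$ and vanishes on $[\fu,\fu]$. As $\fz$ is central, $1-p$ is an equivariant endomorphism of the Lie algebra $\fu$. Together with the identity of a Levi subgroup, it defines an endomorphism of $\cG(M)$. Let $M'$ be the pull-back of $M$ by this endomorphism.

Since $\fc$ acts by zero on $W_{b-1}M$ and on $M/W_aM$, these two objects are unchanged. Finally $\fu(M')=\ker p$ has derived algebra $[\fu,\fu]$, and it meets $\fc$ in $\fc\cap[\fu,\fu]$.
\end{proof}

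With three graded pieces we get $\fu(M')\cap\fc=[\fu(M'),\fu(M')]$, and this is zero when $\fu$ is abelian. These are the two statements expected after \cite[Theorem A]{E}.

\section{Periods matrices and Mumford--Tate groups}\label{sec:periods}

In this section $M$ is a graded-polarizable mixed Hodge structure over $\QQ$, so that $\cG(M)=\MT(M)$. Recall that for $\fa$ pure of negative weight,
\[\Ext^1(\QQ,\fa)=\fa_\CC/(\fa+F^0\fa_\CC).\]
The class of an extension is the difference between a lift of $1$ in $F^0$ and a rational lift of $1$.

Identify the vector spaces $M$ and $\Gr M$ by a rational splitting $s$, and let $F_0$ be the Hodge filtration of $\Gr M$. The Hodge filtration of $M$ can be written
\[F=e^zF_0,\qquad z=z_1+z_2+\cdots,\quad z_k\in\fn_{k,\CC}.\]
Thus $e^z$ is a periods matrix of $M$, divided by a periods matrix of $\Gr M$. For $x\in\fn_k$ and $y\in F^0\fn_{k,\CC}$, after changing $s$ we may make the substitution
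\begin{equation}\label{eq:move}
e^z\longmapsto e^{-x}e^ze^{-y}.
\end{equation}
It leaves $z_1,\dots,z_{k-1}$ unchanged and it replaces $z_k$ by $z_k-x-y$.

\begin{theorem}\label{teo:periods}
Assume that $z_j\in\fu_{j,\CC}$ for all $j<k$. Then $\epsilon_k$ is the class of $z_k$. Consequently $\fu_k$ is the smallest Hodge substructure of $\fn_k$ containing $\fd_k$ and such that
\[z_k\in\fu_{k,\CC}+\fn_k+F^0\fn_{k,\CC},\]
and a substitution \eqref{eq:move} achieves $z_k\in\fu_{k,\CC}$. Once this has been done for all $k$,
\[\MT(M)=\exp\Big(\bigoplus_k\fu_k\Big)\rtimes\MT(\Gr M).\]
\end{theorem}

\begin{proof}
Put $R=\MT(\Gr M)$, $\fh=\bigoplus_{j<k}\fu_j\oplus\bigoplus_{j\ge k}\fn_j$ and $H=\exp\fh$. Then $R$ normalizes $H$, and $z\in\fh_\CC$. A representation $V$ of $H\rtimes R$ receives from $R$ a split mixed Hodge structure $(V,W,F_0)$. Since $\fh$ lowers the weights, $(V,W,e^zF_0)$ is a mixed Hodge structure with the same graded pieces. This defines a tensor functor which preserves the underlying vector spaces and sends the given representation to $M$. Hence
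\begin{equation}\label{eq:inclusion}
\MT(M)\subseteq H\rtimes R,
\end{equation}
and $Hs$ is a reduction of $\cS$ to $\fh$. By Lemma \ref{lem:reduction}, $\fh$ contains $\fu+W_{-k}\fn=\fh^{k-1}$. The two have the same graded pieces, so they are equal.

Consider the representation $\fh^\ab\oplus\QQ$ of $H\rtimes R$ in which $x\in\fh$ kills $\fh^\ab$ and sends $(0,1)$ to $(x,0)$. Our functor sends it to the extension $e(\fh)$, and the $F^0$ of this extension contains $e^z(0,1)=(z,1)$. Therefore $e(\fh)$ is the class of $z$, and $\epsilon_k$ is the class of $z_k$. The description of $\fu_k$ follows from Theorem \ref{teo:formula}. For $k$ large we have $\fh=\fu$, and \eqref{eq:inclusion} is an equality because $\MT(M)$ maps onto $R$.
\end{proof}

\begin{example}
If $M$ has three consecutive weights, write in blocks
\[e^z=\begin{pmatrix}1&q&\xi\\0&1&p\\0&0&1\end{pmatrix}.\]
Then $\epsilon_1$ is the class of $(p,q)$. Once $(p,q)\in\fu_{1,\CC}$, the class $\epsilon_2$ is that of $\xi-\frac12qp$. In the final basis, $\UR(M)$ consists of the matrices of this shape with $(p,q)\in\fu_1$ and $\xi-\frac12qp\in\fu_2$. This applies to every 1-motive. For $n=s=\dim A=1$, such matrices are computed in \cite[\S 6]{BP} under the periods conjecture.
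\end{example}

\begin{corollary}\label{cor:inverse}
Fix $\Gr M$. Every Lie subalgebra $\fm=\bigoplus\fm_k$ of $\bigoplus\fn_k$ which is a Hodge substructure is equal to $\Gr\fu(M)$ for some $M$.
\end{corollary}

\begin{proof}
For a proper Hodge substructure $\fa$ of $\fm_k$ and for $x\in\fm_k$, the affine subspace $x+\fa_\CC+F^0\fm_{k,\CC}$ of $\fm_{k,\CC}$ is proper, since $\fm_k/\fa$ has negative weight. Choose $z_k\in\fm_{k,\CC}$ outside these countably many subspaces. Its class has support $\fm_k$. Define $M$ by $F=e^zF_0$. If $\fu_j=\fm_j$ for $j<k$, then $\fd_k\subseteq\fm_k$, and Theorem \ref{teo:periods} gives $\fu_k=\fm_k$.
\end{proof}

The case $\fm=\bigoplus\fn_k$ is due to Eskandari and Murty \cite{EM2}.

\section{The case of 1-motives in any characteristic}\label{sec:1motives}

\subsection{Realizations}
Let $K$ be algebraically closed. We denote by $\T$ either of the following realizations of 1-motives \cite[\S 10.1]{D74}.
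\begin{itemize}
\item If $K\subseteq\CC$, the Hodge realization, with $E=\QQ$. By \cite{A}, the group of $\T(M)$ is the motivic Galois group of $M$.
\item For a prime $\ell$ invertible in $K$, the $\ell$-adic realization, with $E=\QQ_\ell$. It takes values in the direct limit of the categories of Galois representations of the finitely generated subfields $K_0\subset K$. The group of $\T(M)$ is the identity component of the $\ell$-adic monodromy group.
\end{itemize}
In both cases, for any abelian variety $C$, the object $\T(C)$ is semi-simple and $\End\,\T(C)=\End(C)\otimes E$. Moreover the Kummer maps
\[\kappa:C(K)\otimes E\to\Ext^1(\one,\T(C)),\qquad \kappa:K^\times\otimes E\to\Ext^1(\one,E(1))\]
are injective. In the Hodge case this follows from \cite[10.1.3]{D74}. In the $\ell$-adic case the first two facts are the theorems of Tate, Zarhin, Mori and Faltings. The injectivity holds because $C(K_0)$ is finitely generated (Lang--N\'eron) and $K_0^\times$ is the product of a finite group and a free abelian group.

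Thus the realizations of 1-motives generate a tannakian category with weights. We write $\UR(M)$ for $\UR(\T(M))$.

\subsection{The lattice $L$ and the homomorphism $t$}
Keep the notations of the introduction. After an isogeny, we may assume that $b=(P_1,\dots,Q_s)$ generates a dense subgroup of $B$. As in \cite[\S 4.2]{BP}, let $\gamma_i:B\to A$ and $\gamma_j^*:B\to A^*$ be the projections. For $\lambda=(\lambda_{i,j})\in\ZZ^{ns}$, put
\[\phi_\lambda=\sum_{i,j}\lambda_{i,j}\,\gamma_i^t\circ\gamma_j^*\in\Hom(B,B^*),\qquad L=\{\lambda\in\ZZ^{ns}\;;\;\phi_\lambda+\phi_\lambda^t=0\}.\]

Denote by $\cP_C(p,q)$ the fibre above $(p,q)$ of the Poincar\'e biextension of an abelian variety $C$. We use the canonical maps
\begin{enumerate}
\item[(a)] $\cP_{C'}(fp,q')=\cP_C(p,f^tq')$, for a homomorphism $f:C\to C'$;
\item[(b)] $\cP_C(p,q)\times\cP_C(p,q')\to\cP_C(p,q+q')$;
\item[(c)] $\cP_C(p,q)=\cP_{C^*}(q,p)$.
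\end{enumerate}
By (a), we have $\cP_C(p,0)=\cP_0(0,0)=K^\times$, and $R_{i,j}$ is a point of $\cP_B(b,\gamma_i^t\gamma_j^*b)$. By (b) we get
\[R_\lambda=\prod_{i,j}R_{i,j}^{\lambda_{i,j}}\in\cP_B(b,\phi_\lambda b).\]
Let $R'_\lambda$ be its image under $\cP_B(b,\phi_\lambda b)=\cP_{B^*}(\phi_\lambda b,b)=\cP_B(b,\phi_\lambda^tb)$. For $\lambda\in L$, put
\[t(\lambda)=R_\lambda R'_\lambda\in\cP_B(b,0)=K^\times .\]
All these identifications come from isomorphisms of rigidified line bundles on $B$, which are unique. Hence $t:L\to K^\times$ is a homomorphism.

\begin{theorem}\label{teo:1motives}
For a 1-motive $M$ over $K$, in either realization:
\begin{enumerate}
\item $\epsilon_1=\kappa(b)$ and $\fu_1=\T(B)$;
\item the space of equations of $\fd_2$ in $\fn_2=E(1)^{ns}$ is $L\otimes E$;
\item $2\lambda_*\epsilon_2=\kappa(t(\lambda))$ for every $\lambda\in L$.
\end{enumerate}
In particular, whatever the characteristic of $K$ and the realization,
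\begin{equation}\label{eq:1motives}
\dim\UR(M)=2\dim B+(ns-\rk L)+\rk t(L).
\end{equation}
\end{theorem}

\begin{proof}
(1) The class $\epsilon_1$ consists of the classes of $\T(M/W_{-2}M)$ and $\T(W_{-1}M)$. The Weil pairing, with a suitable sign, identifies $\fn_1$ with $\T(A^n\times A^{*s})$ and $\epsilon_1$ with $\kappa(b)$. So its support is contained in $\T(B)$. If it were smaller, a non-zero $f\in\End(B)\otimes E$ would kill $\kappa(b)$, and we would have $f(b)=0$ in $B(K)\otimes E$. This is impossible, since the map $f\mapsto f(b)$ is injective on $\End(B)$.

(2) This is the computation of \cite[Theorem 4.2]{BP}. For $x,y\in\T(B)$ we have, up to a fixed sign,
\[\lambda([x,y])=\sum_{i,j}\lambda_{i,j}\big(\langle\gamma_ix,\gamma_j^*y\rangle-\langle\gamma_iy,\gamma_j^*x\rangle\big)=\langle x,(\phi_\lambda+\phi_\lambda^t)y\rangle,\]
and the Weil pairing $\langle\cdot,\cdot\rangle$ is perfect.

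(3) A point $R\in\cP_C(p,q)$ defines a 1-motive $N_R=[\ZZ\to G_q]$, where $G_q$ is the extension of $C$ by $\GG_m$ attached to $q$. Fix $\lambda\in L$. Let $\widetilde M$ be the direct sum of $M$ and of the finitely many 1-motives used below, and put $\widetilde\fu=\fu(\T(\widetilde M))$. The action of $\widetilde\fu_2$ on $\Gr\T(N_R)$ is a morphism
\[\sigma(R):\widetilde\fu_2\longrightarrow\uHom\big(\Gr_0\T(N_R),\Gr_{-2}\T(N_R)\big)=E(1).\]
We claim that $\sigma$ is invariant under (a) and (c), and additive under (b).
\begin{itemize}
\item If $R$ and $R'$ correspond under (a), then $f$ lifts to a morphism between $N_R$ and $N_{R'}$ which is the identity on $\ZZ$ and on $\GG_m$.
\item In (b), the 1-motives $N_R$, $N_{R'}$ and $N_{RR'}$ are the push-outs of $[\ZZ\to G_q\times_CG_{q'}]$ by the characters $(1,0)$, $(0,1)$ and $(1,1)$ of $\GG_m^2$.
\item In (c), the 1-motives $N_R$ and $N_{R'}$ are Cartier dual. The pairing $\T(N_R)\otimes\T(N_{R'})\to E(1)$ of \cite[\S 10.2]{D74} induces the canonical pairings on $\Gr_0\otimes\Gr_{-2}$ and on $\Gr_{-2}\otimes\Gr_0$, with opposite signs \cite[10.2.4]{D74}. Its invariance under $\widetilde\fu_2$, applied to $\Gr_0\otimes\Gr_0$, gives $\sigma(R)-\sigma(R')=0$.
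\end{itemize}
It follows that
\begin{equation}\label{eq:sigma}
\sigma(t(\lambda))=2\sigma(R_\lambda)=2\sum_{i,j}\lambda_{i,j}\,\sigma(R_{i,j}).
\end{equation}

By \eqref{eq:res}, an extension of $\one$ by $E(1)$ in $\langle\T(\widetilde M)\rangle$ is determined by a morphism $\widetilde\fu\to E(1)$. For reasons of weight, it is determined by the induced morphism on $\widetilde\fu_2$. For $\kappa(t(\lambda))$ this morphism is $\sigma(t(\lambda))$. For $\lambda_*\epsilon_2$ it is, by Lemma \ref{lem:reduction}, the composite of $\widetilde\fu_2\to\fn_2$ with $\lambda$. Now the entry $(i,j)$ of $\widetilde\fu_2\to\fn_2$ is $\sigma(R_{i,j})$, since $N_{R_{i,j}}$ is the corresponding subquotient of $M$. Thus \eqref{eq:sigma} proves (3).

Finally, $\kappa$ being injective, we have $r_{E(1)}(\epsilon_2)=\rk t(L)$. Theorem \ref{teo:formula} gives \eqref{eq:1motives}.
\end{proof}

For $K\subseteq\CC$, the three terms of \eqref{eq:1motives} are those of \eqref{eq:BP}.

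\section{Study of the possible dimensions}\label{sec:range}

\subsection{Any number of weights}
Assume that $\cT$ has weights. Write $\Gr M=S_1\oplus\dots\oplus S_d$, with $S_i$ simple of weight $w_i$ and $w_1\le\dots\le w_d$. We call \emph{pattern} a family of subobjects
\[\fm_{i,j}\subseteq\uHom(S_j,S_i)\quad(w_i<w_j)\qquad\text{such that}\qquad \fm_{i,j}\circ\fm_{j,l}\subseteq\fm_{i,l}.\]

\begin{theorem}\label{teo:range}
There is a pattern such that, for every $k$,
\[\fu_k\simeq\bigoplus_{w_j-w_i=k}\fm_{i,j}\qquad\text{in }\cT.\]
Conversely, in the category of graded-polarizable mixed Hodge structures, every pattern arises from some $M$ with the given $\Gr M$.
\end{theorem}

\begin{proof}
Give the factor $\uHom(S_j,S_i)$ of $\Gr\fn$ the degree $2^j-2^i$. These degrees are distinct, and they are additive under composition. Let $\fn^{\le p}$ be the sum of the factors of degree at most $p$. Let $\fm_{i,j}$ be the projection of $\Gr\fu\cap\fn^{\le2^j-2^i}$ to $\uHom(S_j,S_i)$. The $\fm_{i,j}$ are the successive quotients of a filtration of the semi-simple object $\Gr\fu$. Hence $\Gr\fu\simeq\bigoplus\fm_{i,j}$, and this isomorphism respects the weights.

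Take $x,y\in\Gr\fu$ with terms of highest degree $x_{i,j}$ and $y_{j,l}$. Then $[x,y]$ lies in $\fn^{\le2^l-2^i}$, and its term of degree $2^l-2^i$ is $[x_{i,j},y_{j,l}]=x_{i,j}\circ y_{j,l}$. So the $\fm_{i,j}$ form a pattern.

The sum of the members of a pattern is a Lie subobject of $\Gr\fn$. The converse therefore follows from Corollary \ref{cor:inverse}.
\end{proof}

\begin{corollary}\label{cor:posets}
Let $w_1\le\dots\le w_d$ be the weights of a graded basis of the vector space $\Gr M$. There is a strict partial order $\prec$ on $\{1,\dots,d\}$, with $w_i<w_j$ whenever $i\prec j$, such that
\[\dim\fu_k=\#\{(i,j)\;;\;i\prec j,\ w_j-w_i=k\}\qquad\text{for all }k.\]
Conversely, if the $w_i$ are even, every such order arises from a mixed Tate motive over a number field.
\end{corollary}

\begin{proof}
For the first assertion, repeat the previous proof in the category of graded vector spaces. There the $S_i$ are lines, and a pattern is a transitive relation.

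For the converse, take a ring of $S$-integers, with $S$ non-empty, in a number field having at least $d^2$ complex places. By \cite[\S\S 1--2]{DG}, its mixed Tate motives are the graded representations of a free graded Lie algebra. By the theorems of Dirichlet and Borel, this Lie algebra has at least $d^2$ generators in each weight $-2,-4,\dots$ It thus maps onto the Lie algebra spanned by the elementary matrices of indices $i\prec j$.
\end{proof}

\subsection{1-motives}
We keep the notations of Section \ref{sec:1motives}. We need the theorem of Flanders \cite{F}: a $\QQ$-vector space of rational $n\times s$ matrices, all of rank at most $r$, has dimension at most $r\max(n,s)$.

\begin{theorem}\label{teo:range1}
Assume that $K$ is not algebraic over a finite field. Fix $A$, $n$, $s$ and an isogeny factor $B_0$ of $A^{n+s}$. Let $r\le\min(n,s)$ be the largest integer such that $B_0$ is an isogeny factor of $A^{n+s-r}$. When $M$ runs over the 1-motives with these $A,n,s$ and with $B$ isogenous to $B_0$, the dimension of $\UR(M)$ takes exactly the values
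\[2\dim B_0+z,\qquad z\in\ZZ,\quad ns-r\max(n,s)\le z\le ns.\]
\end{theorem}

\begin{proof}
The upper bound is clear from \eqref{eq:1motives}. Let $\iota:B\to A^n\times A^{*s}$ be the inclusion and let $C$ be its cokernel. Take $\lambda\in L$, of rank $m$ as an $n\times s$ matrix. As in \cite[Remark 4.3]{BP}, consider
\[\Phi:A^n\times A^{*s}\longrightarrow A^{*n}\times A^s,\qquad(x,y)\longmapsto(\lambda y,\lambda^tx).\]
Its image is isogenous to $A^{2m}$. Since $\iota^t\Phi\iota=\phi_\lambda+\phi_\lambda^t=0$, we have $\Phi(B)\subseteq C^*$. On the other hand $\mathrm{im}(\Phi)/\Phi(B)$ is a quotient of $C$. Hence $A^{2m}$ is an isogeny factor of $C^2$, and so $A^m$ is an isogeny factor of $C$. This means that $m\le r$. By the theorem of Flanders, $\rk L\le r\max(n,s)$, and \eqref{eq:1motives} gives the lower bound.

For the converse, assume $n\ge s$, the other case being symmetric. Choose $B$ isogenous to $B_0$ in $A^n\times A^{*(s-r)}\times\{0\}$. Over $K$, every non-zero abelian variety has infinite rank \cite[Theorem 10.1]{FJ}. So each simple factor of $B$ has arbitrarily many points which are independent over its endomorphisms, and $B$ has a point $b$ generating a dense subgroup. Choose any points $R_{i,j}$ above the coordinates of $b$. The lattice $L$ contains the matrices supported in the last $r$ columns. By the first part, $\rk L=rn$.

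Multiplying the $R_{i,j}$ by elements $a_{i,j}\in K^\times$ multiplies $t(\lambda)$ by $\prod a_{i,j}^{2\lambda_{i,j}}$. As $K^\times$ is divisible, we obtain in this way every homomorphism $t:L\to K^\times$. As $K^\times$ has infinite rank, $\rk t(L)$ takes every value between $0$ and $rn$.
\end{proof}

In particular, $z=ns$ as soon as $\dim B>(n+s-1)\dim A$, and this condition on $\dim B$ cannot be weakened.

We add a closed expression for the middle term of \eqref{eq:1motives}. Let $B_1$ and $B_2$ be the identity components of $B\cap(A^n\times\{0\})$ and $B\cap(\{0\}\times A^{*s})$, and let $\mathrm{NS}$ denote the N\'eron--Severi group.

\begin{proposition}
We have
\[\dim\fd_2\le\rk\mathrm{NS}(B)-\rk\mathrm{NS}(B_1)-\rk\mathrm{NS}(B_2).\]
Equality holds if $\sum\QQ P_i\subseteq A(K)\otimes\QQ$ is stable under $\End(A)$, for instance if $\End(A)=\ZZ$.
\end{proposition}

\begin{proof}
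We work up to isogeny, and we write $B=B_1\times B_2\times B_3$. The right-hand side is the dimension of the space $V$ of symmetric homomorphisms $B\to B^*$ whose diagonal blocks $(1,1)$ and $(2,2)$ vanish. Looking at the blocks, we see that $V$ consists of the $\phi+\phi^t$, where $\phi$ factors through a homomorphism $B/B_1\to(B/B_2)^*$.

Since $B/B_1$ embeds in $A^{*s}$ and $B/B_2$ embeds in $A^n$, these $\phi$ are the sums $\sum(f_{i,j}\gamma_i)^t\gamma_j^*$ with $f_{i,j}\in\End(A)\otimes\QQ$. Thus $V$ contains all the $\phi_\lambda+\phi_\lambda^t$, which proves the inequality. Under the hypothesis of stability, each $f_{i,j}\gamma_i$ agrees at $b$, hence on $B$, with a rational linear combination of $\gamma_1,\dots,\gamma_n$. The $\phi_\lambda+\phi_\lambda^t$ then span $V$.
\end{proof}

\section{Example: elliptic polylogarithms}

Let $\cE=\CC/\Lambda$ be an elliptic curve, with or without complex multiplication. In this section $H=\mathrm H_1(\cE,\QQ)$, $S=\bigoplus_j\Sym^jH$ and $\widehat S=\prod_j\Sym^jH$. Projective limits of mixed Hodge structures are treated through their truncations by the weight filtration.

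\subsection{The polylogarithmic extensions}
We recall three facts from Beilinson and Levin \cite[\S\S 1 and 3]{BL}; see also \cite{W}.

\smallskip
(i) The logarithm $\Log$ is the pro-variation of mixed Hodge structures on $\cE$ whose fibre $\Log_x$ is the limit of the symmetric powers of the Hodge realization of $[\ZZ\to\cE]$, $1\mapsto x$. It is an $\widehat S$-module of rank one, with $\Gr\Log_x=S$. At a torsion point its fibre is canonically $\widehat S$. If $\psi$ is the composite of an isogeny $\varphi$ of $\cE$ with a translation by a torsion point, there is an isomorphism $\Log\simeq\psi^*\Log$ inducing $\Sym\varphi_*$ on the graded pieces.

\smallskip
(ii) Let $\Sigma$ be a finite set of torsion points and $V$ a pure Hodge structure of negative weight. For admissible variations, the residue gives an isomorphism
\[\Ext^1_{\cE\smallsetminus\Sigma}(V,\Log(1))\simeq\Hom(V,\widehat S^{\,\Sigma}).\]
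For a divisor $D=\sum_{d\in\Sigma}D(d)\,(d)$ with rational coefficients, let $\pol_D$ be the extension of $H$ by $\Log(1)$ with residue $h\mapsto(D(d)h)_d$. It depends linearly on $D$. The \emph{elliptic polylogarithm} is $\pol=\pol_{(0)}$. Comparing residues and using (i), we get an isomorphism of variations
\begin{equation}\label{eq:pullback}
\psi^*\pol\simeq\pol_{\psi^*(0)}.
\end{equation}
If $\psi$ is a translation, it is the identity on the graded pieces. We write $\pol_D(x)$ for the fibre at $x$.

\smallskip
(iii) A mixed Hodge structure $M$ has two canonical splittings $a_F,a_{\overline F}:M_\CC\to\Gr M_\CC$, which are functorial and compatible with tensor products. Its real structure is described by $\delta=\log(a_{\overline F}a_F^{-1})$ \cite{D94}. For $\pol(x)$, the operator $\delta$ is given by the Eisenstein--Kronecker series
\[e_{a,b}(x)=\sum_{\gamma\in\Lambda\smallsetminus\{0\}}\frac{\chi_x(\gamma)}{\gamma^a\,\overline\gamma^{\,b}}\qquad(a,b\ge1,\ a+b\ge3),\]
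where $x\mapsto\chi_x$ identifies $\cE$ with the group of unitary characters of $\Lambda$. More precisely, let $u,\overline u$ be a suitably ordered basis of $H_\CC$ adapted to the Hodge decomposition. The component of type $(-a,-b)$ of $\delta$ is the map
\[H_\CC\longrightarrow S_\CC,\qquad h\longmapsto c_{a,b}\,e_{a,b}(x)\,u^{a-1}\,\overline u^{\,b-1}\,h,\]
with a constant $c_{a,b}\ne0$ which does not depend on $x$.

\subsection{The dimension in large weight}
Let $P_1,\dots,P_n$ be non-torsion points of $\cE$. Partition the indices into classes $I_1,\dots,I_r$, two indices being in the same class when the two points are dependent over $\End(\cE)$. For each class $I_\nu$, choose a point $x_\nu$ such that
\[P_i=\varphi_i(x_\nu)+\tau_i\qquad(i\in I_\nu),\]
with $\varphi_i\in\End(\cE)$ non-zero and $\tau_i$ torsion. Let $D_i$ be the reduced divisor $\varphi_i^{-1}(-\tau_i)$. Put
\[\cD_\nu=\sum_{i\in I_\nu}\QQ D_i,\qquad \rho=\sum_\nu\dim_\QQ\cD_\nu .\]

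\begin{theorem}\label{teo:polylog}
For the Mumford--Tate group of $M=\bigoplus_i\pol(P_i)$, we have $\dim\fu_k\le(k-1)\rho$ for all $k\ge2$. There is an integer $k_0$, depending only on $\cE$ and on the spaces $\cD_1,\dots,\cD_r$, such that
\[\fu_k\simeq\big(\Sym^{k-2}H\otimes\QQ(1)\big)^\rho,\qquad \dim\fu_k=(k-1)\rho\qquad\text{for all }k\ge k_0.\]
\end{theorem}

The proof requires the following lemma. For $x\in\cE$, let $v_{a,b}(x)$ be the linear form on divisors defined by $D\mapsto\sum_dD(d)\,e_{a,b}(x-d)$.

\begin{lemma}\label{lem:span}
Let $\cD$ be a finite-dimensional space of divisors supported on torsion points. There is an integer $N$ such that, for every $x\in\cE$, each of the two families
\[\big(v_{1,b}(x)\big)_{2\le b\le N+1},\qquad\big(v_{a,1}(x)\big)_{2\le a\le N+1}\]
spans $\cD_\CC^\vee$.
\end{lemma}

\begin{proof}
Fix $x$, and let $D\in\cD_\CC$ be killed by $v_{1,b}(x)$ for all $b\ge2$. Put $\widehat D(\gamma)=\sum_dD(d)\chi_d(\gamma)^{-1}$. The series
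\[f(w)=\sum_{\gamma\ne0}\frac{\chi_x(\gamma)\widehat D(\gamma)}{|\gamma|^2\,(\overline\gamma-w)}\]
defines a meromorphic function on $\CC$. Its Taylor series at the origin is $\sum_{b\ge2}v_{1,b}(x)(D)\,w^{b-2}$, so $f=0$. Taking residues, we find $\widehat D(\gamma)=0$ for $\gamma\ne0$. As $\widehat D$ is periodic, it vanishes identically, and $D=0$ by the independence of characters.

Hence finitely many $v_{1,b}(x)$ span $\cD_\CC^\vee$. They depend continuously on $x$, so the forms with the same indices span at all nearby points. We conclude by the compactness of $\cE$. The second family is treated in the same way, with $\gamma$ and $\overline\gamma$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:polylog}]
By \eqref{eq:pullback}, we have $\pol(P_i)\simeq\pol_{D_i}(x_\nu)$ for $i\in I_\nu$. So $\Gr\fu$ acts on $\Gr\pol_D(x_\nu)=H\oplus S(1)$ for every $D\in\cD_\nu$, and this family of actions is faithful.

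On $S=\Gr\Log_{x_\nu}$ it acts through the 1-motive defined by $x_\nu$. Thus $\fu_k$ acts on $S$ by zero for $k\ge2$, and $\xi\in\fu_1$ acts by multiplication by an element $\pi_\nu(\xi)\in H$. The point $x_\nu$ is not torsion, and $x_\nu,x_\mu$ are independent over $\End(\cE)$ for $\mu\ne\nu$. By Theorem \ref{teo:1motives} (1), the maps
\begin{equation}\label{eq:pairs}
\pi_\nu:\fu_1\to H,\qquad(\pi_\nu,\pi_\mu):\fu_1\to H^2\quad(\mu\ne\nu)
\end{equation}
are surjective.

\emph{The upper bound.} Let $k\ge2$. An element $\eta\in\fu_k$ acts on $\Gr\pol_D(x_\nu)$ by a map $f:H\to\Sym^{k-1}H\otimes\QQ(1)$, which depends linearly on $D$. Pull back the extension $H\otimes\pol_D$ by $\bigwedge^2H\to H\otimes H$, and push it out by the multiplication $H\otimes\Log(1)\to\Log(1)$. The residue of the result is zero, because $S$ is commutative. By (ii) this extension splits, and so $\eta$ acts by zero on the graded of its fibre. This means that
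\[h\,f(h')=h'f(h)\qquad\text{for all }h,h'\in H.\]
Therefore $f(h)=hg$ for a unique $g\in\Sym^{k-2}H\otimes\QQ(1)$. We obtain an embedding of Hodge structures
\begin{equation}\label{eq:embedding}
\fm:=\bigoplus_{k\ge2}\fu_k\hookrightarrow\bigoplus_\nu S(1)\otimes\cD_\nu^\vee,
\end{equation}
which sends $\fu_k$ to the part of degree $k-2$. This gives $\dim\fu_k\le(k-1)\rho$.

\emph{One class.} For $\xi\in\fu_1$ and $\eta\in\fm$, we have $\eta\circ\xi=0$ on $H\oplus S(1)$. Hence $[\xi,\cdot]$ acts on the $\nu$-th factor of \eqref{eq:embedding} as multiplication by $\pi_\nu(\xi)$. By \eqref{eq:pairs}, the projection $\fm_\nu$ of $\fm$ to this factor is an $S$-submodule.

The tensor automorphism $a_F^{-1}a_{\overline F}$ is trivial on $\Gr M$, so it is a complex point of $\UR(M)$. By functoriality, $a_F$ identifies $\fu_\CC$ with $\Gr\fu_\CC$. Hence $\delta$ and all its Hodge components belong to $\Gr\fu_\CC$. By (iii) and \eqref{eq:pullback}, the module $\fm_{\nu,\CC}$ contains the elements
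\[u^{a-1}\,\overline u^{\,b-1}\otimes v_{a,b}(x_\nu)\qquad(a,b\ge1,\ a+b\ge3).\]
Choose $N$ as in Lemma \ref{lem:span} for all the $\cD_\nu$. Multiplying by powers of $u$ or of $\overline u$, we see that $\fm_{\nu,\CC}$ contains $u^N\otimes\cD_{\nu,\CC}^\vee$ and $\overline u^{\,N}\otimes\cD_{\nu,\CC}^\vee$. It therefore contains all the elements of degree at least $2N-1$.

\emph{Separation of the classes.} Fix $\nu$, an element $\eta\in\fm$ with $\nu$-th component $\eta_\nu$, and elements $h_\mu\in H$ for $\mu\ne\nu$. By \eqref{eq:pairs}, there are $\xi_\mu\in\fu_1$ with $\pi_\nu(\xi_\mu)=h_\mu$ and $\pi_\mu(\xi_\mu)=0$. Apply to $\eta$ the $r-1$ operators $[\xi_\mu,\cdot]$. We get an element of $\fm$ whose $\nu$-th component is $\eta_\nu\prod_\mu h_\mu$ and whose other components vanish. It follows that \eqref{eq:embedding} is surjective in degree at least $2N+r-2$, and we may take $k_0=2N+r$.
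\end{proof}

\begin{example}
Let $P$ be a non-torsion point. For the points $P,2P,\dots,nP$, the divisors $D_i=\cE[i]$ are linearly independent. Thus $\dim\fu_k=n(k-1)$ for $k\ge k_0$, with $k_0$ independent of $P$, although these points define an abelian variety $B$ of dimension one. For the five points $2P$ and $P+\tau$, with $\tau\in\cE[2]$, we find $\rho=4$.
\end{example}

\end{document}
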